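\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\Xs}{\bm{X}^{\#}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Which affine isoperimetric inequalities have empirical forms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convexity along shadow systems is the standard sufficient condition for an
isoperimetric inequality to hold for random convex sets. We prove that it is
also necessary, for every continuous functional that transforms like volume
under linear maps. In particular, a single moment inequality, tested only on
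translates of the Euclidean ball, forces stochastic dominance for all
densities. We apply this criterion to both of Petty's inequalities. The
empirical Petty projection inequality cannot be upgraded to stochastic
dominance when $n\geq 6$. The recently proved Petty conjecture on the volume of
projection bodies has no general empirical form in any dimension $n\geq3$. It
does have one for mixed volumes of independent random projection bodies.
\end{abstract}

\section{Introduction}

\subsection{Petty's inequalities and random convex sets}

Let $K$ be a convex body in $\R^n$ and let $K^*$ be the centered Euclidean ball
of the same volume. Two extremal statements about the projection body $\Pi K$
and its polar $\Pi^\circ K$ go back to Petty \cite{Petty}:
\begin{equation}\label{eq:Petty}
|\Pi^\circ K|\leq|\Pi^\circ K^*|
\qquad\text{and}\qquad
|\Pi K|\geq|\Pi K^*|.
\end{equation}
The first is the Petty projection inequality. The second, which implies the
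first through the Blaschke--Santal\'o inequality, remained a conjecture for more
than fifty years. It was proved in two 2026 preprints, by Chen, Feng, Li, Xi and
Xu \cite{CFLXX} for $n=3$ and by OpenAI \cite{OpenAI} for $n\geq4$.

Many inequalities of this kind are limits of stronger ones for random sets. Let
$\X=[X_1\cdots X_N]$ be an $n\times N$ matrix with independent columns, where
$X_j$ has density $f_j$. Let $\Xs$ be the analogous matrix for the symmetric
decreasing rearrangements $f_j^*$. If $C\subseteq\R^N$ is compact and convex,
then $\X C$ is a random convex set in $\R^n$. Convex hulls and Minkowski sums
arise when $C$ is a simplex or a cube. Extending Groemer's theorem
\cite{Groemer}, Paouris and Pivovarov \cite{PP12,PP17} showed that $|\X C|$
stochastically dominates $|\Xs C|$. Cordero-Erausquin, Fradelizi, Paouris and
Pivovarov \cite{CEFPP} obtained the corresponding result for volumes of polar
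bodies. Both proofs rest on convexity along shadow systems, which is due to
Rogers and Shephard \cite{RS,Shephard} for volume and to Campi and Gronchi
\cite{CG} for the reciprocal volume of the polar.

For projection bodies, Paouris, Pivovarov and Tatarko \cite{PPT} proved that
\begin{equation}\label{eq:PPT}
\E\,\nu\big(\Pi^\circ(\X C)\big)\leq\E\,\nu\big(\Pi^\circ(\Xs C)\big)
\end{equation}
for radial measures $\nu$ with decreasing density; see \cite{MS} for extensions.
Their argument, like that of Milman and Yehudayoff \cite{MY} for affine
quermassintegrals, applies convexity inside an integral and not to the
functional itself. It therefore compares expectations only.

Two questions arise. Does \eqref{eq:PPT} come from stochastic dominance, as its
predecessors do? Does the second inequality in \eqref{eq:Petty} have an
empirical form as well? One might expect a different method to succeed where
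convexity is unavailable, since the deterministic inequality
$|\Pi K|\geq|\Pi K^*|$ is true although Steiner symmetrization cannot prove it
\cite{Saroglou}. Our main theorem shows that for empirical inequalities this
does not happen.

\subsection{A criterion for empirical inequalities}

Write $\mathcal K^n$ for the non-empty compact convex subsets of $\R^n$, with
the Hausdorff metric. We call a continuous functional
$F:\mathcal K^n\to[0,\infty)$ \emph{volume-like} if
\begin{equation}\label{eq:cov}
F(TK)=|\det T|\,F(K)
\end{equation}
for all linear maps $T$ and all $K\in\mathcal K^n$. No monotonicity, smoothness
or translation invariance is assumed. Suitable powers of the affine
quermassintegrals are volume-like, and so are
\[
\PP_\circ(K)=|\Pi^\circ K|^{-1/(n-1)}
\qquad\text{and}\qquad
\PP(K)=|\Pi K|^{1/(n-1)}.
\]

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $F$ be volume-like, and fix $p\geq1$. The following are
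equivalent.
\begin{itemize}
\item[\rm(a)] The function $t\mapsto F(K_t)$ is convex for every shadow system
$(K_t)$.
\item[\rm(b)] For all $N$, all $C\in\mathcal K^N$, all densities
$f_1,\dots,f_N$ and all $s\geq0$,
\[
\Prob\big(F(\X C)>s\big)\geq\Prob\big(F(\Xs C)>s\big).
\]
\item[\rm(c)] The inequality
\begin{equation}\label{eq:moment}
\E\,F(\X C)^p\geq\E\,F(\Xs C)^p
\end{equation}
holds for all $N$ and all $C\in\mathcal K^N$, whenever the columns of $\X$ are
uniformly distributed on one and the same translate of $B_2^n$.
\item[\rm(d)] Inequality \eqref{eq:moment} holds for all
$C\in\mathcal K^{n+1}$, whenever $X_1,\dots,X_n$ are uniform on $B_2^n$ and
$X_{n+1}$ is uniform on a centered ellipsoid.
\end{itemize}
\end{theorem}

The implication (a)$\Rightarrow$(b) is the principle of Paouris and Pivovarov
\cite{PP12,PP17}. What is new is that (c) or (d) implies (a). Thus one moment
inequality for a very small family of distributions improves itself to
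stochastic dominance for all distributions. Moreover, whether an affine
inequality has an empirical form becomes a question about deterministic
one-parameter families of bodies. The proof isolates a single shadow system
inside $\X C$ by placing the columns on different scales. This is similar in
spirit to Morrey's derivation of rank-one convexity from lower semicontinuity
\cite{Morrey}.

\subsection{Empirical forms of Petty's inequalities}

In the plane, $\Pi K$ is a rotation of $K-K$. Hence $\PP_\circ$ satisfies (a)
by \cite{CG}, and stochastic dominance holds. We show that this fails in higher
dimensions.

\begin{theorem}\label{thm:polar}
Let $n\geq6$. Then $\PP_\circ$ is not convex along shadow systems.
Consequently, for every $\alpha\geq1/(n-1)$ there are $C$ and $\X$ as in
Theorem~\ref{thm:main}\,{\rm(c)} with
\begin{equation}\label{eq:polarfail}
\E\,|\Pi^\circ(\X C)|^{-\alpha}<\E\,|\Pi^\circ(\Xs C)|^{-\alpha}.
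\end{equation}
Furthermore, for every non-zero radial measure $\nu$ with a bounded decreasing
density, there are such $C$ and $\X$, and a number $s>0$, with
\[
\Prob\big(\nu(\Pi^\circ(\X C))>s\big)>\Prob\big(\nu(\Pi^\circ(\Xs C))>s\big).
\]
\end{theorem}

So \eqref{eq:PPT} is an empirical isoperimetric inequality that does not come
from stochastic dominance. For Petty's second inequality, even the comparison of
expectations fails.

\begin{theorem}\label{thm:volume}
Let $n\geq3$. There are $C$ and $\X$ as in Theorem~\ref{thm:main}\,{\rm(c)} with
\[
\E\,|\Pi(\X C)|<\E\,|\Pi(\Xs C)|.
\]
\end{theorem}

In both theorems the examples may instead be taken as in (d), so they are not
caused by a lack of centering. The left-hand side in Theorem~\ref{thm:volume} is
an expected mixed volume of $n$ identical random projection bodies. Making the
$n$ entries independent restores the inequality.

\begin{theorem}\label{thm:indep}
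Let $n\geq3$. Let $\X_1,\dots,\X_n$ be independent $n\times N$ random matrices,
each having independent columns with compactly supported densities, and let
$\Xs_1,\dots,\Xs_n$ be independent rearranged matrices. Given
$C_{r,j}\in\mathcal K^N$, put
\[
P_r=\Pi(\X_rC_{r,1},\dots,\X_rC_{r,n-1}),\qquad
P_r^{\#}=\Pi(\Xs_rC_{r,1},\dots,\Xs_rC_{r,n-1}).
\]
Then $\E\,V(P_1,\dots,P_n)\geq\E\,V(P_1^{\#},\dots,P_n^{\#})$.
\end{theorem}

Theorem~\ref{thm:indep} is a short consequence of \cite{PPT} and
\cite{CFLXX,OpenAI}. It is the only place where the latter two preprints are
used.

Some cases are not settled here. We do not know whether $\PP_\circ$ satisfies
(a) for $n=3,4,5$. Theorem~\ref{thm:main} says nothing about a moment of order
$p<1$; some restriction on $p$ is needed, since \eqref{eq:PPT} concerns
$\PP_\circ^{-(n-1)}$. Finally, our sets $C$ are built from the failure of
convexity, so we do not decide what happens when $C$ is required to be a simplex
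or a cube.

\section{Preliminaries}

\subsection{Convex bodies and projection bodies}

Our reference for this subsection is \cite{Schneider}. We write $|\cdot|$ for
volume and for the Euclidean norm, $B_2^n$ for the unit ball, $h_K$ for the
support function, $V$ for mixed volume and $S(K_1,\dots,K_{n-1};\cdot)$ for the
mixed area measure. The mixed projection body is given by
\[
h_{\Pi(K_1,\dots,K_{n-1})}(y)
=\frac12\int_{S^{n-1}}|\langle y,u\rangle|\,dS(K_1,\dots,K_{n-1};u),
\]
and $\Pi K=\Pi(K,\dots,K)$. The map $\Pi$ is continuous on $\mathcal K^n$, and
$\Pi(TK)=|\det T|\,T^{-t}\Pi K$ for invertible $T$.

The \emph{area vector} of a facet of a polytope is its outer unit normal
multiplied by its $(n-1)$-dimensional volume. If $a_1,\dots,a_m$ are the area
vectors of $K$, then
\begin{equation}\label{eq:polytope}
h_{\Pi K}(y)=\frac12\sum_{i=1}^m|\langle a_i,y\rangle|,
\qquad
|\Pi K|=\sum_{i_1<\dots<i_n}|\det(a_{i_1},\dots,a_{i_n})|.
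\end{equation}
These formulas remain valid if facets are subdivided. For an origin-symmetric
$L\in\mathcal K^n$,
\begin{equation}\label{eq:polarvol}
|L^\circ|=\frac1{n!}\int_{\R^n}e^{-h_L(y)}\,dy.
\end{equation}
If $L$ has empty interior this is infinite, and we set $|L^\circ|^{-1}=0$. By
\eqref{eq:polarvol} and Fatou's lemma, $|L^\circ|^{-1}$ is continuous also at
such $L$. It follows that $\PP_\circ$ and $\PP$ are volume-like.

\subsection{Volume-like functionals}

For an $n\times N$ matrix $A$ with $N\geq n$, let $\Delta(A)$ be the largest
absolute value of an $n\times n$ minor.

\begin{lemma}\label{lem:bound}
If $F$ is volume-like and $C\in\mathcal K^N$, there is a constant $c=c(F,C)$
such that $F(AC)\leq c\,\Delta(A)$ for all $A$.
\end{lemma}

\begin{proof}
If $\Delta(A)=0$, then $AC$ is fixed by a singular orthogonal projection, so
$F(AC)=0$. Otherwise, let $T$ be an $n\times n$ submatrix with
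$|\det T|=\Delta(A)$. By Cramer's rule, the entries of $M=T^{-1}A$ lie in
$[-1,1]$. Now $F(AC)=\Delta(A)F(MC)$, and $F(MC)$ is bounded on this compact set
of matrices.
\end{proof}

\subsection{Rearrangements}

The symmetric decreasing rearrangement $f^*$ of a density $f$ is the radial
decreasing function whose level sets $\{f^*>s\}$ have the same volumes as those
of $f$. In particular, the rearrangement of the uniform distribution on a convex
body $K$ is the uniform distribution on $K^*$.

\section{Convexity and rearrangement inequalities}

\subsection{Shadow systems}

A \emph{shadow system} in the direction $u\in S^{n-1}$ is a family
\[
K_t=\{y+tcu:(y,c)\in\widetilde K\},\qquad t\in\R,
\]
where $\widetilde K\subseteq\R^n\times\R$ is compact and convex. If
$K\in\mathcal K^n$ and $\beta$ is continuous on $K$, then
$\operatorname{conv}\{y+t\beta(y)u:y\in K\}$ is such a family: take for
$\widetilde K$ the convex hull of the graph of $\beta$.

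By \eqref{eq:cov}, it suffices to test (a) in the direction $e_n$. We then regard
$\widetilde K$ as a subset of $\R^{n-1}\times\R^2$ and define
\begin{equation}\label{eq:psi}
\psi(a,b)=F\big(\{(x,ac_1+bc_2):(x,c_1,c_2)\in\widetilde K\}\big),
\qquad (a,b)\in\R^2.
\end{equation}
Thus $F(K_t)=\psi(1,t)$. The function $\psi$ is continuous, and \eqref{eq:cov}
applied to $T=\operatorname{diag}(1,\dots,1,\lambda)$ gives
\begin{equation}\label{eq:hom}
\psi(\lambda a,\lambda b)=|\lambda|\,\psi(a,b),\qquad\lambda\in\R.
\end{equation}

\subsection{Analytic tools}

We use Christ's version \cite{Christ} of the Rogers--Brascamp--Lieb--Luttinger
inequality, in the formulation of \cite{PP17}.

\begin{theorem}\label{thm:Christ}
Let $G:(\R^n)^N\to[0,\infty)$ be measurable. Suppose that for all
$u\in S^{n-1}$ and $\omega_1,\dots,\omega_N\in u^\perp$, the function
$(t_1,\dots,t_N)\mapsto G(\omega_1+t_1u,\dots,\omega_N+t_Nu)$ is even and
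quasi-concave. Then $\E\,G(\X)\leq\E\,G(\Xs)$.
\end{theorem}

We also need the empirical mixed volume inequality of \cite{PPT}: for
$C_1,\dots,C_n\in\mathcal K^N$,
\begin{equation}\label{eq:mixed}
\E\,V(\X C_1,\dots,\X C_n)\geq\E\,V(\Xs C_1,\dots,\Xs C_n).
\end{equation}

\section{From empirical inequalities to convexity}

Throughout this section $F$ is volume-like and $p\geq1$. Since $F$ is only
continuous, we first turn a failure of convexity into an estimate for second
differences.

\begin{lemma}\label{lem:concave}
If {\rm(a)} fails, then there are $\widetilde K\in\mathcal K^{n+1}$ and
$\kappa,\delta>0$ such that the function \eqref{eq:psi} satisfies
\begin{equation}\label{eq:concave}
\tfrac12\big(\psi(1,t)^p+\psi(1,-t)^p\big)-\psi(1,0)^p\leq-\kappa t^2,
\qquad |t|\leq\delta.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\widetilde K$ for which $\psi$ is not convex. Then $\psi^p$ is not convex
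either. Otherwise $\{\psi\leq1\}$ would be convex, and by \eqref{eq:hom} so would
its gauge $\psi$.

Hence $g(t)=\psi(v+tv')^p$ is not convex for some $v,v'\in\R^2$. There are
$t_0<t_1$ and an affine function $\ell$ such that $g-\ell$ vanishes at $t_0$ and
$t_1$ and is positive somewhere between them. For small $\kappa>0$, the same is
true of
\[
g(t)-\ell(t)+\kappa(t-t_0)(t-t_1).
\]
This function therefore attains its maximum over $[t_0,t_1]$ at an interior
point $t_*$. For small $|t|$ we get
\[
\tfrac12\big(g(t_*+t)+g(t_*-t)\big)-g(t_*)\leq-\kappa t^2.
\]
Finally, replace $\widetilde K$ by its image under
$(x,c)\mapsto(x,\langle v+t_*v',c\rangle,\langle v',c\rangle)$. For the new set,
$\psi(1,t)^p=g(t_*+t)$.
\end{proof}

The next lemma shows that this local concavity outweighs whatever $\psi$ does
elsewhere. It is the step that restricts the method to $p\geq1$.

\begin{lemma}\label{lem:scalar}
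Let $\psi\geq0$ be continuous and satisfy \eqref{eq:hom} and
\eqref{eq:concave}. Let $a$ and $b$ be independent bounded random variables.
Assume that $b$ is symmetric and not almost surely zero, and that $a$ has a
bounded density which is continuous and positive at $0$. Then, for all
sufficiently small $r>0$,
\[
\E\,\psi(a,rb)^p<\E\,\psi(a,0)^p.
\]
\end{lemma}

\begin{proof}
Put $Q(s,t)=\frac12(\psi(s,t)^p+\psi(s,-t)^p)-\psi(s,0)^p$. As $b$ is symmetric,
we must show that $\E\,Q(a,rb)<0$. By \eqref{eq:hom} and \eqref{eq:concave},
\[
Q(s,t)\leq-\kappa|s|^{p-2}t^2\quad\text{if }s\neq0\text{ and }|t|\leq\delta|s|.
\]
If $|t|>\delta|s|$, continuity and homogeneity give $Q(s,t)\leq c_1|t|^p$. Since
$b$ is bounded and $a$ has a bounded density, the event $\{r|b|>\delta|a|\}$ has
probability $O(r)$. Therefore
\[
r^{-2}\,\E\,Q(a,rb)\leq
-\kappa\,\E\big[b^2|a|^{p-2}\,\mathbf 1_{\{r|b|\leq\delta|a|\}}\big]+c_2r^{p-1}.
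\]
As $r\downarrow0$, the expectation on the right increases to
$\E b^2\cdot\E|a|^{p-2}>0$. If $p>1$, the last term tends to zero. If $p=1$, the
last term is constant and $\E|a|^{-1}=\infty$. In either case the right-hand side
is eventually negative.
\end{proof}

We now realize the pair $(a,b)$ inside a random matrix.

\begin{prop}\label{prop:key}
Suppose that {\rm(a)} fails, and let $\widetilde K$ be given by
Lemma~\ref{lem:concave}. Let $Y_1,\dots,Y_n$ be independent copies of a bounded
random vector with a radial density. Assume that the density of
$\langle Y_1,e_1\rangle$ is bounded, and is continuous and positive at $0$. Let
$\xi$ be a bounded random variable, independent of the $Y_j$ and not almost
surely zero. Set
\[
A_{\eps,r}=[\,Y_1\cdots Y_{n-1}\ \ \eps Y_n\ \ \eps r\xi e_1\,].
\]
Then there are $r,\eps>0$ such that
\begin{equation}\label{eq:key}
\E\,F(A_{\eps,r}\widetilde K)^p<\E\,F(A_{\eps,0}\widetilde K)^p.
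\end{equation}
\end{prop}

\begin{proof}
Write $Y'=[Y_1\cdots Y_{n-1}]$ and $D=|Y_1\wedge\dots\wedge Y_{n-1}|$, which is
almost surely positive. Let $\theta$ be a unit vector orthogonal to the columns
of $Y'$, with its sign chosen by an independent fair coin. The law of
$(Y',\theta)$ is invariant under $O(n)$, so $\theta$ is uniform on the sphere and
independent of $D$. Put
\[
a=\langle Y_n,\theta\rangle,\qquad b=\xi\langle e_1,\theta\rangle.
\]
Since $Y_n$ is radial, $a$ is independent of $(Y',\theta,\xi)$ and is distributed
as $\langle Y_1,e_1\rangle$. Thus $a$, $b$ and $D$ are independent, and $a,b$
satisfy the hypotheses of Lemma~\ref{lem:scalar}.

Write $Y_n=Y'v+a\theta$ and $\xi e_1=Y'w+b\theta$ with $v,w\in\R^{n-1}$. Then
\[
A_{\eps,r}\widetilde K=[\,Y'\ \ \eps\theta\,]\,
\big\{(x+\eps c_1v+\eps rc_2w,\ ac_1+rbc_2):(x,c_1,c_2)\in\widetilde K\big\}.
\]
The determinant of $[Y'\ \eps\theta]$ has absolute value $\eps D$. By
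\eqref{eq:cov} and the continuity of $F$, for each fixed $r\geq0$,
\[
\eps^{-1}F(A_{\eps,r}\widetilde K)\longrightarrow D\,\psi(a,rb)
\quad\text{almost surely as }\eps\downarrow0.
\]
Every $n\times n$ minor of $A_{\eps,r}$ involves at least one of the last two
columns. Hence $\Delta(A_{\eps,r})\leq c\,\eps$ for $\eps\leq1$, with a
deterministic constant $c$. By Lemma~\ref{lem:bound}, bounded convergence
applies, and
\[
\lim_{\eps\downarrow0}\eps^{-p}\,\E\,F(A_{\eps,r}\widetilde K)^p
=\E D^p\cdot\E\,\psi(a,rb)^p.
\]
Choose $r$ by Lemma~\ref{lem:scalar}, and then choose $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Fix $u\in S^{n-1}$ and $\omega_1,\dots,\omega_N\in u^\perp$. As
$\bm t$ runs along a line in $\R^N$, the sets
$[\omega_1+t_1u\ \cdots\ \omega_N+t_Nu]C$ form a shadow system. Thus the value of
$F$ on these sets is convex in $\bm t$. It is also even, because changing the
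sign of $\bm t$ reflects the set in $u^\perp$. Theorem~\ref{thm:Christ}, applied
to the indicator of $\{A:F(AC)\leq s\}$, gives (b). Integrating the tails shows
that (b) implies (c) and (d).

Now suppose that (a) fails, and let $\widetilde K$ be given by
Lemma~\ref{lem:concave}. Let $U_1,U_2,\dots$ be independent and uniform on
$B_2^n$.

To disprove (c), apply Proposition~\ref{prop:key} with $Y_j=U_{2j-1}-U_{2j}$ and
$\xi=1$. The density of $\langle Y_1,e_1\rangle$ is the convolution square of a
bounded even density, so the hypotheses hold. Let $r,\eps$ be the resulting
numbers. For $M\geq1$ put $N=2n+M$, and let $C\in\mathcal K^N$ be the image of
$\widetilde K$ under the linear map
\[
(x,c_1,c_2)\mapsto\Big(x_1,-x_1,\dots,x_{n-1},-x_{n-1},\ \eps c_1,-\eps c_1,\
\frac{\eps c_2}M,\dots,\frac{\eps c_2}M\Big).
\]
Let $\X$ have columns $U_j+re_1$. Then we may take $\Xs=[U_1\cdots U_N]$. With
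$W_M=M^{-1}\sum_{j=2n+1}^{N}U_j$, we have
\[
\X C=[\,Y'\ \ \eps Y_n\ \ \eps(re_1+W_M)\,]\widetilde K,
\qquad
\Xs C=[\,Y'\ \ \eps Y_n\ \ \eps W_M\,]\widetilde K.
\]
By the law of large numbers and bounded convergence, the two sides of
\eqref{eq:moment} tend to the two sides of \eqref{eq:key} as $M\to\infty$. So
\eqref{eq:moment} fails for large $M$.

To disprove (d), apply Proposition~\ref{prop:key} with $Y_j=U_j$ and
$\xi=\langle U_{n+1},e_1\rangle$, and put
$C=\operatorname{diag}(1,\dots,1,\eps,\eps)\widetilde K$. Let $X_j=U_j$ for
$j\leq n$, and let $X_{n+1}=\operatorname{diag}(r,\eta,\dots,\eta)U_{n+1}$. The
last column of $\Xs$ can be taken to be $(r\eta^{n-1})^{1/n}U_{n+1}$. As
$\eta\downarrow0$, these two columns tend to $r\xi e_1$ and to $0$, respectively.
Again \eqref{eq:key} shows that \eqref{eq:moment} fails.
\end{proof}

\section{A shadow system for projection bodies}

Both Theorem~\ref{thm:polar} and Theorem~\ref{thm:volume} come from one family.
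It is the classical Blaschke shaking of a simplex, in a direction for which the
simplex has only two upper facets.

Let $n\geq3$ and $q=n-1$. Let $v_1,\dots,v_q$ be the vertices of a regular
simplex in $\R^{n-2}$ inscribed in the unit sphere, so that $\sum_jv_j=0$. Put
$g(w)=\max_j\langle v_j,w\rangle$. For $0\leq t\leq1$, define
\begin{equation}\label{eq:family}
K_t=\big\{(x,w,z)\in\R\times\R^{n-2}\times\R:\
g(w)-1+t|x|\leq z\leq-(1-t)|x|\big\}.
\end{equation}
Each $K_t$ is convex, and it is the image of $K_0$ under
$(x,w,z)\mapsto(x,w,z+t|x|)$. Hence $(K_t)_{0\leq t\leq1}$ is part of a shadow
system, and $|K_t|$ is constant.

The projection of $K_t$ onto $e_n^\perp$ is $\Omega=\{|x|+g(w)\leq1\}$. There are
no vertical facets, since the chords have length zero over $\partial\Omega$. The
upper boundary consists of two flat pieces, lying over the halves
$\{\pm x\geq0\}$ of $\Omega$. The lower boundary consists of $2q$ flat pieces,
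lying over the congruent sets on which $\pm x\geq0$ and
$g(w)=\langle v_j,w\rangle$. The area vectors are therefore
\begin{equation}\label{eq:areas}
\frac{|\Omega|}2\big(\pm(1-t),0,1\big)
\qquad\text{and}\qquad
\frac{|\Omega|}{2q}\big(\pm t,v_j,-1\big),\quad j=1,\dots,q.
\end{equation}

\subsection{The polar projection body}

Let $y=(y_1,\dots,y_{n+1})$ be a random vector in the hyperplane
$H=\{\sum_jy_j=0\}$, with density proportional to $\exp(-\sum_j|y_j|)$.

\begin{lemma}\label{lem:formula}
For $0\leq t<1$, let $\tau=t/(q(1-t))$ and
$R_t=\sum_{j=3}^{n+1}\big(\tau|y_1-y_2|-|y_j|\big)_+$. Then
\[
\frac{|\Pi^\circ K_t|}{|\Pi^\circ K_0|}=\frac{\E\,e^{-R_t}}{1-t},
\qquad\text{and}\qquad
\E R_t=\frac{2n}{q(n+1)}\,t^2+o(t^2)\quad\text{as }t\downarrow0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:polytope} and \eqref{eq:areas},
\[
\frac2{|\Omega|}\,h_{\Pi K_t}(\xi,\eta,\zeta)
=\frac12\sum_\pm|\zeta\pm(1-t)\xi|
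+\frac1{2q}\sum_{j=1}^q\sum_\pm|\langle v_j,\eta\rangle-\zeta\pm t\xi|.
\]
Make the substitution
\[
y_1=\frac{\zeta+(1-t)\xi}2,\qquad
y_2=\frac{\zeta-(1-t)\xi}2,\qquad
y_{j+2}=\frac{\langle v_j,\eta\rangle-\zeta}q.
\]
It is a linear bijection from $\R^n$ to $H$ whose Jacobian is a constant multiple
of $1-t$. Since $\frac12(|a+b|+|a-b|)=\max(|a|,|b|)$, the expression above
becomes
\[
|y_1|+|y_2|+\sum_{j=3}^{n+1}\max\big(|y_j|,\tau|y_1-y_2|\big)
=\sum_{j=1}^{n+1}|y_j|+R_t.
\]
The first assertion now follows from \eqref{eq:polarvol}.

For the second, let $\gamma_1,\gamma_2,\dots$ be independent with density
$\frac12e^{-|x|}$, and let $k_m$ be the density of $\gamma_1+\dots+\gamma_m$.
Then $k_m$ is bounded, even and continuous, and
\[
k_m(x)=\frac1{2\pi}\int_\R\varphi(s)^me^{isx}\,ds,
\qquad\varphi(s)=\frac1{1+s^2}.
\]
The joint density of $(y_1,y_2,y_3)$ is
\[
\rho(y_1,y_2,y_3)=\frac18\,e^{-|y_1|-|y_2|-|y_3|}\,
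\frac{k_{n-2}(y_1+y_2+y_3)}{k_{n+1}(0)}.
\]
Substitute $y_3=\tau|y_1-y_2|s$ and use $\int_\R(1-|s|)_+\,ds=1$. Dominated
convergence gives
\[
\tau^{-2}\,\E\big(\tau|y_1-y_2|-|y_3|\big)_+\longrightarrow
\Lambda:=\frac{\E\big[(\gamma_1-\gamma_2)^2\,k_{n-2}(\gamma_1+\gamma_2)\big]}
{2\,k_{n+1}(0)}.
\]
To compute $\Lambda$, note that
\[
\E\big[(\gamma_1-\gamma_2)^2e^{is(\gamma_1+\gamma_2)}\big]
=2\varphi'(s)^2-2\varphi(s)\varphi''(s)=8\varphi(s)^4-4\varphi(s)^3.
\]
The integrals $I_m=\int_\R\varphi^m$ satisfy $I_{m+1}=\frac{2m-1}{2m}I_m$. Hence
\[
\Lambda=\frac{4I_{n+2}-2I_{n+1}}{I_{n+1}}=\frac{2n}{n+1}.
\]
The $q$ summands of $R_t$ have the same law, so
$\E R_t=q\tau^2(\Lambda+o(1))$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $\phi(t)=\PP_\circ(K_t)/\PP_\circ(K_0)$. By Jensen's inequality,
$e^{-\E R_t}\leq\E\,e^{-R_t}\leq1$. So Lemma~\ref{lem:formula} gives
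\[
(1-t)^{1/q}\leq\phi(t)\leq(1-t)^{1/q}\exp(\E R_t/q).
\]
In particular, the right derivative of $\phi$ at $0$ is $-1/q$. Expanding the
upper bound, and using $q-1-\frac{4n}{n+1}=\frac{n^2-5n-2}{n+1}$, we obtain
\[
\phi(t)\leq1-\frac tq-\frac{n^2-5n-2}{2q^2(n+1)}\,t^2+o(t^2).
\]
For $n\geq6$ we have $n^2-5n-2>0$. Thus $\phi$ lies strictly below its tangent at
$0$ for small $t>0$, and is not convex. Theorem~\ref{thm:main} with
$p=\alpha(n-1)$ yields \eqref{eq:polarfail}.

Let $\nu$ have density $\varrho(|x|)$, where $\varrho$ is decreasing and
$0<\varrho(0+)<\infty$. Take $C$ and $\X$ satisfying \eqref{eq:polarfail}. Since
$x\mapsto x^{-\alpha}$ is decreasing, there is $s_0>0$ such that
\[
\Prob\big(|\Pi^\circ(\X C)|>s_0\big)>\Prob\big(|\Pi^\circ(\Xs C)|>s_0\big).
\]
For every $K\in\mathcal K^n$, as $\lambda\uparrow\infty$,
\[
\lambda^{n(n-1)}\,\nu\big(\Pi^\circ(\lambda K)\big)
=\int_{\Pi^\circ K}\varrho\big(|x|/\lambda^{n-1}\big)\,dx
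\ \uparrow\ \varrho(0+)\,|\Pi^\circ K|.
\]
The convergence is monotone, so the probabilities of exceeding $\varrho(0+)s_0$
converge as well. For large $\lambda$, the last assertion of the theorem holds
with $\lambda C$ in place of $C$ and $s=\lambda^{-n(n-1)}\varrho(0+)s_0$.
\end{proof}

\subsection{The volume of the projection body}

Saroglou \cite{Saroglou} observed that Steiner symmetrization can increase
$|\Pi K|$, which already rules out (a) for $\PP$. The family \eqref{eq:family}
gives a short direct proof in every dimension $n\geq3$.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
First let $n=3$. Then $|\Omega|=2$, and the vectors \eqref{eq:areas} are
\[
(\pm(1-t),0,1)\qquad\text{and}\qquad\tfrac12(\pm t,\pm1,-1).
\]
Only their first coordinates depend on $t$, and they do so affinely. By
\eqref{eq:polytope}, $|\Pi K_t|$ is therefore piecewise affine on $[0,1]$.

It is not constant. At $t=0$ the area vectors merge into $(\pm1,0,1)$ and
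$(0,\pm1,-1)$. Each of the four triples contributes $2$, so $|\Pi K_0|=8$. At
$t=1$ they are $(0,0,2)$ and $\frac12(\pm1,\pm1,-1)$. The triples containing
$(0,0,2)$ contribute $4$ in total and the others contribute $2$, so
$|\Pi K_1|=6$. Hence $|\Pi K_t|$ is positive, affine and non-constant on some
interval.

For general $n\geq3$, consider $L_t=K_t\times[0,1]^{n-3}$, with $K_t\subseteq\R^3$
as above. This is again part of a shadow system, and
\[
\Pi L_t=\Pi K_t\times|K_0|\,[-1,1]^{n-3}.
\]
So $|\Pi L_t|$ is a constant multiple of $|\Pi K_t|$, and
$\PP(L_t)=|\Pi L_t|^{1/(n-1)}$ is strictly concave on the interval just found.
Apply Theorem~\ref{thm:main} to $\PP$ with $p=n-1$.
\end{proof}

\section{Independent projection bodies}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Define the averaged area measures
\[
\mu_r=\E\,S(\X_rC_{r,1},\dots,\X_rC_{r,n-1};\cdot),
\]
and define $\mu_r^{\#}$ in the same way from $\Xs_r$. These are finite measures
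with centroid at the origin. Let $Z_r$ and $Z_r^{\#}$ be the zonoids whose support
functions are $\frac12\int|\langle\cdot,u\rangle|\,d\mu_r(u)$ and
$\frac12\int|\langle\cdot,u\rangle|\,d\mu_r^{\#}(u)$.

The mixed volume of zonoids is multilinear in their generating measures
\cite[\S5.3]{Schneider}. By independence and the Aleksandrov--Fenchel inequality,
\[
\E\,V(P_1,\dots,P_n)=V(Z_1,\dots,Z_n)\geq\prod_{r=1}^n|Z_r|^{1/n}.
\]
The measures $\mu_r^{\#}$ are rotation invariant. Hence the $Z_r^{\#}$ are balls,
and the corresponding inequality for the $P_r^{\#}$ is an equality. It remains to
show that $|Z_r|\geq|Z_r^{\#}|$. We may assume that $\mu_r^{\#}\neq0$, so that
$\mu_r^{\#}$ is the surface area measure of a centered ball $B_r$.

Let $L$ be a convex body. Append to $\X_r$ a further $m$ independent columns that
are uniform on $L$. Apply \eqref{eq:mixed} with the convex hull of the new
columns as the last entry, and let $m\to\infty$. These convex hulls converge
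almost surely to $L$, and their rearranged counterparts converge to $L^*$.
Bounded convergence gives
\begin{equation}\label{eq:Minkowski}
\frac1n\int h_L\,d\mu_r\geq\frac1n\int h_{L^*}\,d\mu_r^{\#}
=|B_r|^{(n-1)/n}\,|L|^{1/n}.
\end{equation}
The measure $\mu_r$ is not concentrated on a great subsphere
$S^{n-1}\cap v^\perp$. Otherwise $L=B_2^n+[0,\lambda v]$ would violate
\eqref{eq:Minkowski} for large $\lambda$. By Minkowski's existence theorem,
$\mu_r$ is the surface area measure of a convex body $M_r$, and $Z_r=\Pi M_r$.
Taking $L=M_r$ in \eqref{eq:Minkowski} gives $|M_r|\geq|B_r|$. The second
inequality in \eqref{eq:Petty}, proved in \cite{CFLXX,OpenAI}, now yields
\[
|Z_r|=|\Pi M_r|\geq|\Pi M_r^*|\geq|\Pi B_r|=|Z_r^{\#}|. \qedhere
\]
\end{proof}

If all columns are uniform on a convex body $K$ and every $C_{r,j}$ is the
simplex $\operatorname{conv}\{e_1,\dots,e_N\}$, then $P_r\to\Pi K$ and
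$P_r^{\#}\to\Pi K^*$ almost surely as $N\to\infty$. Theorem~\ref{thm:indep} thus
returns $|\Pi K|\geq|\Pi K^*|$ in the limit.

\end{document}
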